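\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\qedEx}{\hfill\ensuremath{\lhd}}
\newcommand{\Pone}{\ensuremath{\mathcal{P}_1}}
\newcommand{\Ptwo}{\ensuremath{\mathcal{P}_2}}
\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\TS}{\mathcal{T}}
\newcommand{\ds}{\mathtt{s}}
\newcommand{\de}{\mathtt{e}}
\newcommand{\dn}{\mathtt{n}}
\newcommand{\dd}{\mathtt{d}}
\newcommand{\mem}{\mathsf{mem}}
\newcommand{\memfin}{\mathsf{mem}_{\mathsf{fin}}}
\newcommand{\Hor}{\mathsf{Hor}}
\newcommand{\Ver}{\mathsf{Ver}}
\newcommand{\col}{\mathsf{col}}
\newcommand{\tile}{\mathsf{tile}}

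\title{The Memory of Regular Objectives\\ over Fully Colored Arenas Is Not Computable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{memory} of an objective is the least number of states with which the protagonist can play optimally in every game on a graph.
We show that, when every edge carries a color, the memory of $\omega$-regular objectives is not computable.
For each fixed $k\ge 42$, it is undecidable whether $k$ states suffice for a given regular reachability objective, both over finite graphs and over arbitrary graphs.
For deterministic coB\"uchi automata, the second problem is $\Pi^1_1$-hard.
We also obtain a regular reachability objective that needs more memory over infinite graphs than over finite ones.
None of this can happen when uncolored edges are allowed.
On the positive side, the memory is computable over graphs in which the protagonist never moves twice in a row.
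It follows that it is computable over all graphs for stutter-invariant objectives, and in particular for Muller conditions.
\end{abstract}

\section{Introduction}

\paragraph{Games and controllers.}
In a game on a graph, two players build an infinite path together, each choosing the next edge at the vertices they own.
The edges are colored, and the protagonist wants the resulting sequence of colors to lie in a given language, the \emph{objective}.
When the objective is $\omega$-regular, the protagonist can win with a finite-state machine whenever winning is possible~\cite{BL69,GH82}.
In reactive synthesis, this machine is the controller to be built, and one would like it to be small.

\paragraph{Memory requirements.}
The \emph{memory} of an objective is the least number of states that suffices in all games.
Kopczy\'nski~\cite{Kop08} asked whether the memory of an $\omega$-regular objective can be computed, and this question has guided much of the later work on strategy complexity (see~\cite{CFH22}).

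Objectives of memory one are called \emph{half-positional}.
Bouyer, Casares, Randour, and Vandenhove~\cite{BCRV24} characterized them among the objectives recognized by deterministic B\"uchi automata.
They deduced a polynomial-time test and showed that finite graphs are enough to witness a failure.
They then asked for a characterization of the memory of these objectives, suggesting deterministic weak automata as a first step.
Casares and Ohlmann~\cite{CO24} extended the results on memory one to all $\omega$-regular objectives.

\paragraph{Uncolored edges.}
Beyond memory one, there are two standard models, and they give different numbers~\cite{Cas22,CO25a}.
In the first, graphs may contain uncolored \emph{$\varepsilon$-edges}, along which the machine cannot change its state.
The classical formulas for Muller conditions~\cite{DJW97} and for safety objectives~\cite{CFH22} belong to this model.
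Here the question has been answered: Casares and Ohlmann~\cite{CO25b} proved that deciding whether $k$ states suffice is in $\mathsf{NP}$, and that the answer is the same over finite and infinite graphs.

In the second model, graphs are \emph{fully colored} and the machine is updated on every edge.
This is the setting of~\cite{BCRV24,BFRV23}, and its memory is called \emph{$\varepsilon$-free memory} in~\cite{CO25a}.
The characterization of~\cite{CO25b} does not apply to it.
The question has remained open even for regular reachability objectives, which ask that some prefix of the play belong to a regular language~\cite{BFRV23}.
This second model is the subject of this paper.

\paragraph{Contributions.}
We answer Kopczy\'nski's question negatively for fully colored graphs.
Our main result (Theorem~\ref{thm:main}) associates with every set of tiles and every $k\ge 42$ a regular reachability objective such that
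\begin{enumerate}
\item its memory is $k+1$ if the tiles can tile the plane, and $k$ otherwise;
\item its memory over finite graphs is $k+1$ if they can tile the plane periodically, and $k$ otherwise.
\end{enumerate}
This has the following consequences.
\begin{itemize}
\item The memory is not computable, over finite or over arbitrary graphs (Corollary~\ref{cor:undec}).
Regular reachability objectives are recognized by deterministic weak automata, so the characterizations asked for in~\cite{BCRV24} cannot be effective.
\item For deterministic coB\"uchi automata, a variant of the construction shows that having memory at most $k$ is $\Pi^1_1$-hard.
This excludes any characterization by finite certificates that can be checked algorithmically, however large they may be.
\item There is no finite-to-infinite lift: some regular reachability objective has memory $42$ over finite graphs and $43$ over infinite ones (Corollary~\ref{cor:lift}).
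\item The same phenomena occur for one-player graphs and for graphs with colors on the vertices (Corollary~\ref{cor:vertex}).
\end{itemize}
We also locate the source of the undecidability.
If the protagonist never moves twice in a row, the memory of every $\omega$-regular objective is computable.
As a result, the memory over all fully colored graphs is computable for stutter-invariant objectives (Theorem~\ref{thm:decidable}).
To our knowledge, this is new even for Muller conditions.

\paragraph{Technical overview.}
The first letter of our objective announces one of $k$ pairwise incompatible requests.
At a vertex where all of them can be met, a machine with $k$ states must devote one state to each.
Sixteen of the requests prescribe the next two steps in a grid.
The machine therefore repeats itself whenever it starts the same two steps from the same vertex.
The rest of the objective asks the protagonist to leave the grid, to exhibit a tiling error, or to produce a pattern that contradicts this rigidity in a true grid.
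On a correctly tiled grid, $k$ states allow none of the three.

The harder direction is that, without a tiling, $k$ states suffice in \emph{every} graph.
A vertex that belongs to the opponent, or that lacks some option, leaves a state free, and this state lets a request escape.
What remains is a one-player graph that resembles a grid.
We show that either some part of it is a quotient of a tiled plane, or the requests can be routed to its defects without any additional state.

\paragraph{Other related works.}
If the machine may read only colors, and not edges, one obtains the \emph{chromatic} memory~\cite{Kop08,Cas22,BFRV23}, to which our lower bounds do not apply.
In particular, Vandenhove's finite-to-infinite conjecture~\cite[Conjecture~9.1.2]{Van23} was stated for such machines; we refute its analogue for unrestricted ones.
Directing every vertex toward a locally certified defect of a grid is an idea familiar from distributed computing~\cite{BBOS18}.
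Our decidability proof borrows from~\cite{CO25b} the extraction of a homogeneous set of ordinal signatures.
It also follows the method of canonical functions~\cite{BPT13} and the treatment of order constraints in monadic logic of~\cite{CKL16}.

\paragraph{Structure of the paper.}
Section~\ref{sec:prelim} contains the definitions.
Section~\ref{sec:main} constructs the objective, states the main theorem, derives its corollaries, and treats the decidable cases.
The two directions of the main theorem are proved in Sections~\ref{sec:nec} and~\ref{sec:suf}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Games and memory}

\paragraph{Arenas and objectives.}
Let $C$ be a finite set of \emph{colors}.
An \emph{arena} consists of a set $V=V_1\uplus V_2$ of vertices, of any cardinality, and a set $E\subseteq V\times C\times V$ of edges, such that every vertex has an outgoing edge.
The protagonist \Pone{} chooses the next edge in $V_1$, and the opponent \Ptwo{} does so in $V_2$.
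The arena is \emph{one-player} if $V_2=\emptyset$.

An \emph{objective} is a set $W\subseteq C^\omega$.
A vertex $v$ \emph{wins $W$} if \Pone{} has a strategy under which the colors of every play from $v$ form a word of $W$.
A strategy is \emph{optimal} if it achieves this from all the vertices that win $W$.

A \emph{regular reachability objective} has the form $LC^\omega$, where $L\subseteq C^*$ is given by a deterministic finite automaton.
A deterministic \emph{coB\"uchi} automaton accepts the words whose run eventually uses only transitions from a distinguished set.
We use that in parity games, and hence in coB\"uchi games, \Pone{} has an optimal strategy that depends only on the current vertex, on arenas of any cardinality~\cite{EJ91,Zie98}.

\paragraph{Memory.}
A \emph{strategy with $k$ states} is given by a set $M$ of size $k$, an initial state in $M$, an update function $M\times E\to M$, and a function $V_1\times M\to E$ selecting an outgoing edge.
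The \emph{memory of $W$ over a class of arenas} is the least $k$ such that \Pone{} has an optimal strategy with $k$ states in every arena of the class.
We write $\mem(W)$ for the memory over all arenas and $\memfin(W)$ for the memory over finite arenas.

\subsection{Tile systems}

We use four \emph{directions} $\Sigma=\{\ds,\de,\dn,\dd\}$ (stay, east, north, diagonal), with vectors
\[
\vec\ds=(0,0),\qquad \vec\de=(1,0),\qquad \vec\dn=(0,1),\qquad \vec\dd=(-1,-1).
\]
Let $T$ be a finite set of \emph{tiles} with non-empty relations $\Hor,\Ver\subseteq T\times T$.
A \emph{move} is a triple $(t,a,t')\in T\times\Sigma\times T$ such that $t=t'$ if $a=\ds$, $(t,t')\in\Hor$ if $a=\de$, and $(t,t')\in\Ver$ if $a=\dn$.
We call $t$ its \emph{source tile} and $t'$ its \emph{target tile}.
The set of moves with direction $a$ is denoted $M_a$.

A \emph{tiling} is a map $\tau\colon\IZ^2\to T$ such that $(\tau(p),a,\tau(p+\vec a))$ is a move for all $p$ and $a$.
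Each step of a walk in $\IZ^2$ along the four directions is then labeled with a move.
The tiling is \emph{periodic} if it is invariant under $N\IZ^2$ for some $N\ge1$.

A \emph{tile system} is a tuple $\TS=(T,\Hor,\Ver,U)$, where $U$ is a set of moves.
A \emph{solution} of $\TS$ is a tiling in which no infinite walk has all its labels in $U$.
The system is \emph{plain} if $U=\emptyset$, in which case every tiling is a solution.
The set $U$ serves only for the $\Pi^1_1$-hardness result.

\begin{thm}[\cite{Ber66,GK72}]\label{thm:tilings}
It is undecidable whether a plain tile system has a solution, and it is $\Sigma^0_1$-complete to decide whether it has a periodic solution.
Some plain tile system has a solution but no periodic one.
\end{thm}

The next lemma is a reformulation of a theorem of Harel~\cite{Har85}.
The reduction is given in Appendix~\ref{app:recurring}.

\begin{lem}\label{lem:recurring}
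It is $\Sigma^1_1$-hard to decide whether a tile system has a solution.
\end{lem}

\section{Memory characterization for the objective of a tile system}\label{sec:main}

\subsection{The objective}\label{sec:objective}

Fix a tile system $\TS$ and an integer $k\ge 42$, and put $K=k-16$.

\paragraph{Colors.}
The set of \emph{requests} is $I=\Sigma^2\uplus\{1,\dots,K\}$; it has $k$ elements.
For each $i\in I$ we introduce a \emph{flag} $f_i$.
We fix any partition of the flags into $K$ non-empty classes $F_1,\dots,F_K$.
The set $C$ of colors consists of the moves and the flags.

\paragraph{Goals.}
The \emph{test words} are the following seven words over $\Sigma$:
\[
\ds\ds\ds\de
\qquad\text{and}\qquad
\ds\ds\,u\,\ds\ds\,a\,\ds
\quad\text{for } u\in\{\dn\de\dd,\ \dd\de\dn\},\ a\in\{\de,\dn,\dd\}.
\]
Let $\Pi$ be the set of their proper prefixes.
It has $4+8+8=20$ elements.
A \emph{goal} is a finite word over $C$ of one of three kinds:
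\begin{itemize}
\item a single flag;
\item a \emph{mismatch}, that is, two moves such that the target tile of the first differs from the source tile of the second;
\item a sequence of moves whose directions form a test word.
\end{itemize}
Let $R\subseteq C^\omega$ be the set of words that have a goal as a factor or have a suffix in $U^\omega$.

\paragraph{Requests.}
For $a,b\in\Sigma$ and $1\le j\le K$, we define
\[
P_b=M_bR,\qquad L_{ab}=M_aP_b,\qquad L_j=F_jC^\omega,
\qquad\text{and}\qquad
W_{\TS,k}=\bigcup_{i\in I}f_iL_i.
\]
The $k$ languages $L_i$ are non-empty and pairwise disjoint.
Since $CR\subseteq R$, we have, for all $a,b,c\in\Sigma$,
\begin{equation}\label{eq:incl}
L_{bc}\subseteq P_b\qquad\text{and}\qquad M_aL_{bc}\subseteq L_{ab}.
\end{equation}

To detect goals, an automaton needs only the target tile of the last move and the longest suffix of the directions read so far that lies in $\Pi$.
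So we can compute a deterministic coB\"uchi automaton for $W_{\TS,k}$ with $O(k+|T|)$ states.
If $\TS$ is plain, then $W_{\TS,k}$ is a regular reachability objective, and we can compute a finite automaton of that size for it.

\begin{exa}
Suppose that $\TS$ is plain and has a single tile.
Consider a vertex of \Pone{} with a loop of every color.
Request $ab$ can be met by playing $a$, then $b$, then a flag.
This needs a state that plays $b$ and then a flag, and such a state meets no request.
Alternatively, the state for request $ab$ may hand over to the state for some request $bc$, which costs nothing.
But then no flag is ever played.
No test word appears either: for instance, $\ds\ds\ds\de$ would require the state for $\ds\ds$ to be followed once by itself and once by the state for $\ds\de$.
\qedEx
\end{exa}

\subsection{Characterization and corollaries}

\begin{thm}\label{thm:main}
Let $\TS$ be a tile system, let $k\ge42$, and let $W=W_{\TS,k}$.
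Then
\[
\mem(W)=\begin{cases}k+1&\text{if $\TS$ has a solution,}\\ k&\text{otherwise,}\end{cases}
\qquad
\memfin(W)=\begin{cases}k+1&\text{if $\TS$ has a periodic solution,}\\ k&\text{otherwise.}\end{cases}
\]
The same equalities hold over one-player arenas and finite one-player arenas, respectively.
\end{thm}
\begin{proof}
Proposition~\ref{prop:nec} gives the lower bounds, using one-player arenas.
Proposition~\ref{prop:suf} gives the upper bounds, over two-player arenas.
\end{proof}

\begin{cor}\label{cor:undec}
Fix $k\ge42$.
\begin{enumerate}
\item For regular reachability objectives $W$, it is undecidable whether $\mem(W)\le k$.
\item For regular reachability objectives $W$, deciding whether $\memfin(W)\le k$ is $\Pi^0_1$-complete.
\item For objectives $W$ given by deterministic coB\"uchi automata, deciding whether $\mem(W)\le k$ is $\Pi^1_1$-hard.
\end{enumerate}
\end{cor}
\begin{proof}
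The hardness claims follow from Theorems~\ref{thm:main} and~\ref{thm:tilings} and Lemma~\ref{lem:recurring}.
For membership in $\Pi^0_1$, note that a finite arena has finitely many strategies with $k$ states, and the optimality of each is decidable.
\end{proof}

In particular, no computable function of the automaton bounds the size of the smallest finite arena in which $k$ states do not suffice, when there is one.

\begin{cor}\label{cor:lift}
Some regular reachability objective $W$ satisfies $\memfin(W)=42$ and $\mem(W)=43$.
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:main} to a plain tile system that has a solution but no periodic one.
\end{proof}

In a \emph{vertex-colored} arena, colors are placed on the vertices, and a play produces the colors of the vertices it visits.

\begin{cor}\label{cor:vertex}
Given $\TS$ and $k\ge42$, one can compute a deterministic coB\"uchi automaton for an objective $W'$ with the following property.
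The memory of $W'$ over all (resp.\ finite) vertex-colored arenas is at most $k$ if and only if $\TS$ has no solution (resp.\ no periodic solution).
If $\TS$ is plain, $W'$ is a regular reachability objective.
\end{cor}
\begin{proof}
The new colors are the flags and the elements of $T\times(\IZ/2\IZ)^2$.
For two new colors $x,y$, we define $\theta(x,y)\in C$ by the first rule that applies.
\begin{itemize}
\item If $x$ is a flag, it is $x$. If $y$ is a flag, it is $y$.
\item If $x=(t,p)$, $y=(t',p+\vec a)$, and $(t,a,t')$ is a move, it is this move. The four vectors are distinct modulo $2$, so $a$ is unique.
\item Otherwise, it is a fixed flag.
\end{itemize}
Let $W'$ consist of the words $x_0x_1\cdots$ such that $\theta(x_0,x_1)\theta(x_1,x_2)\cdots\in W_{\TS,k}$.
An automaton for $W'$ simulates the one for $W_{\TS,k}$ and stores the last letter.

Through $\theta$, a vertex-colored game for $W'$ is an edge-colored game for $W_{\TS,k}$ on the same graph.
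This gives the upper bounds.
Conversely, the arenas built from a solution in Proposition~\ref{prop:nec} arise in this way, if the period is taken to be even.
Color the cell $p$ with $(\tau(p),p\bmod 2)$, and each source and sink with the flag on its outgoing edge.
\end{proof}

\subsection{Computing the memory over separated arenas}

An arena is \emph{separated} if no edge leads from $V_1$ to $V_1$.
An objective is \emph{stutter-invariant} if replacing each letter of a word by a positive finite number of copies of it never changes membership.
Muller conditions, which depend only on the set of colors seen infinitely often, are stutter-invariant.

\begin{thm}\label{thm:decidable}
Given a deterministic parity automaton for $W$, one can compute the memory of $W$ over separated arenas.
If $W$ is stutter-invariant, this number is $\mem(W)$.
\end{thm}

We show that strategies can be assumed to depend only on order types of progress measures, and that such strategies can be verified.

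\paragraph{Annotated arenas.}
Let the automaton have states $Q$, initial state $q_0$, transition function $\delta$, and priorities $\pi(q,c)\in\{0,\dots,2r\}$.
It accepts when the least priority seen infinitely often is even.
A \emph{signature} is a tuple of ordinals indexed by the odd priorities.
We write $\alpha\rhd_j\beta$ if, on the indices at most $j$, the tuple $\alpha$ is lexicographically at least $\beta$, and strictly greater when $j$ is odd.

Let $\mu$ be a partial map from $V\times Q$ to signatures.
An edge $(v,c,v')$ \emph{makes progress for $q$} if $\mu(v,q)\rhd_{\pi(q,c)}\mu(v',\delta(q,c))$, both sides being defined.
We call $\mu$ an \emph{annotation} if, whenever $\mu(v,q)$ is defined, some edge from $v$ (if $v\in V_1$) or every edge from $v$ (if $v\in V_2$) makes progress for $q$.
A vertex $v$ is \emph{initial} if $\mu(v,q_0)$ is defined.
By the standard theory of signatures~\cite{EJ91,Wal96}, initial vertices win $W$, and every arena has an annotation for which all the vertices that win $W$ are initial.

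An \emph{annotated arena} is a separated arena with an annotation, in which the edges leaving each $v\in V_1$ are listed as $(\eta_q(v))_{q\in Q}$, possibly with repetitions.
We require $\eta_q(v)$ to make progress for $q$ whenever $\mu(v,q)$ is defined.
Every separated arena can be annotated so that all its winning vertices are initial, after deleting unlisted edges of \Pone.

\paragraph{Tables.}
The \emph{profile} of a vertex $v$ consists of its owner and the map $\mu(v,\cdot)$.
If $v\in V_1$, it also contains, for each $q$, the color of $\eta_q(v)$ and the profile of its target.
This is not circular, as that target lies in $V_2$.
The profile of an edge consists of its color and the profiles of its endpoints.

The \emph{type} of a profile is obtained by replacing each ordinal by its rank among the ordinals occurring in the profile.
There are finitely many types.
Let $N\ge1$ bound the number of ordinals in a profile.

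A \emph{table} with $k$ states specifies an initial state and, for each state, an index $q$ for every type of vertex of \Pone{} and a new state for every type of edge.
It defines a strategy with $k$ states in each annotated arena.
The table is \emph{sound} if this strategy always wins from all initial vertices.

\begin{lem}\label{lem:table}
The memory of $W$ over separated arenas is at most $k$ if and only if there is a sound table with $k$ states.
\end{lem}
\begin{proof}
A sound table gives an optimal strategy in every separated arena.
For the converse, we use the Erd\H{o}s--Rado theorem~\cite{ER56}: there is a cardinal $\lambda$ such that every finite coloring of the $N$-element subsets of $\lambda$ has a homogeneous set of order type $\omega_1$.

Let $\mathcal U$ be the arena whose vertices and edges are the profiles of the vertices and edges of all annotated arenas with ordinals below $\lambda$.
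It is separated, and the signatures stored in the profiles form an annotation of it.
So some strategy $\sigma$ with $k$ states wins from all its initial vertices.

We color a set $\{\alpha_1<\dots<\alpha_N\}$ as follows.
In each type, substitute $\alpha_1,\alpha_2,\dots$ for the ranks $1,2,\dots$.
Record whether the resulting profile belongs to $\mathcal U$ and, if so, what $\sigma$ does there in each state.
For a vertex of \Pone{} this is the first index of the chosen edge, in a fixed order on $Q$, and for an edge it is the updated state.
Let $H$ be a homogeneous set of order type $\omega_1$.
On profiles of $\mathcal U$ with ordinals in $H$, the behavior of $\sigma$ depends only on the type.
This defines a table, whose remaining entries we fill arbitrarily.

Suppose that the table loses a play from an initial vertex of an annotated arena.
The play lies in a countable annotated subarena, in which the vertices of \Pone{} keep all their edges.
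Rename the ordinals of this subarena by an increasing map into $H$.
Types are unchanged.
The profiles along the play now form a losing play of $\mathcal U$ from an initial vertex, consistent with $\sigma$.
This is a contradiction.
\end{proof}

\begin{lem}\label{lem:sound}
It is decidable whether a table is sound.
\end{lem}
\begin{proof}
By unfolding, a table is unsound if and only if it loses along a branch from the initial root of an annotated tree.
We may assume that vertices of \Pone{} have one child for each index $q$ and vertices of \Ptwo{} have a single child.

Call a triple made of a vertex, a state, and an odd priority a \emph{slot}; each ordinal of the annotation sits in a slot.
Label each vertex $v$ with its owner, the color of its incoming edge, the domain of $\mu(v,\cdot)$, and the outcomes of all comparisons between ordinals located at most two levels below $v$.
These labels range over a finite set.
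They determine the types and the progress conditions.
The existence of a losing branch consistent with the table is therefore expressible in monadic second-order logic (MSO).

It remains to express that a labeling comes from actual ordinals.
Draw an arc from a slot $x$ to a slot $y$ when some label asserts $x=y$ or $x>y$, and call it strict in the second case.
Write $x\succ y$ if some path from $x$ to $y$ contains a strict arc.
If the labeling comes from ordinals, then $\succ$ is well-founded.
If $\succ$ is well-founded, its rank function realizes all the asserted comparisons.
The relation $\succ$ and its well-foundedness are definable in MSO.
We conclude by Rabin's theorem that satisfiability of MSO over infinite trees of bounded degree is decidable~\cite{Rab69}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:decidable}]
By Lemmas~\ref{lem:table} and~\ref{lem:sound}, we can test $k=1,2,\dots$ in turn.
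The search stops, since $|Q|$ states suffice.

Now let $W$ be stutter-invariant.
In any arena, replace each edge $(v,c,v')$ by two edges of color $c$ through a fresh vertex of \Ptwo.
The new arena is separated, and the same original vertices win $W$.
An optimal strategy in it gives one in the original arena with the same states, by composing the two updates along each subdivided edge.
\end{proof}

\section{Necessity of the condition}\label{sec:nec}

From now on, $W=W_{\TS,k}$.
We first show that the absence of a solution is necessary for $k$ states to suffice.

\begin{prop}\label{prop:nec}
In some finite one-player arena, every optimal strategy for $W$ has at least $k$ states.
If $\TS$ has a solution (resp.\ a periodic solution), then in some countable (resp.\ finite) one-player arena, every optimal strategy has more than $k$ states.
\end{prop}
\begin{proof}
Consider a one-player arena with a vertex $p$ that wins every $L_i$.
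Suppose that for each $i\in I$ there is a \emph{source} $x_{p,i}$ whose only edge has color $f_i$ and leads to $p$.
The sources win $W$.
Given an optimal strategy, let $m(p,i)$ be its state on arriving at $p$ from $x_{p,i}$.
The word produced from $p$ in state $m(p,i)$ belongs to $L_i$.
As the $L_i$ are pairwise disjoint, the $k$ states $m(p,i)$ are distinct.
Taking for $p$ a vertex with a loop of every color proves the first claim.

Now let $\tau$ be a solution.
Let $G=\IZ^2$, or $G=(\IZ/N\IZ)^2$ if $\tau$ is periodic with period $N$.
The arena has a \emph{cell} for each $p\in G$, the sources $x_{p,i}$ for all $p$ and $i$, and a \emph{sink} $z_f$ with a loop of color $f$ for each flag $f$.
From the cell $p$ there are
\begin{itemize}
\item an edge of color $(\tau(p),a,\tau(p+\vec a))$ to $p+\vec a$, for each $a\in\Sigma$;
\item an edge of color $f$ to $z_f$, for each flag $f$.
\end{itemize}
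Every cell wins every $L_i$: for $i=ab$, play $a$, then $b$, then a flag.

Suppose that some optimal strategy has $k$ states.
Then for each cell $p$, the states $m(p,i)$ exhaust the memory.
Hence:
\begin{quote}
$(*)$ If the play is at the cell $p$ and its next two colors are moves with directions $a$ and $b$, then the current state is $m(p,ab)$.
If its next color is a move, then so is the following one.
\end{quote}
Consider the play from some cell $p_0$ in state $m(p_0,\ds\ds)$.
Its word lies in $L_{\ds\ds}\subseteq R$.
By $(*)$, it consists of moves only, so it labels a walk in the tiling $\tau$.
It thus contains no flag and no mismatch, and it has no suffix in $U^\omega$.
So its directions contain a test word.

Each test word has the form $zy$, where $z\in\{\ds,\ \ds\ds\dn\de\dd,\ \ds\ds\dd\de\dn\}$ and both $zy$ and $y$ begin with $\ds\ds$.
The vectors of $z$ sum to zero.
By $(*)$, the play is in the same cell and the same state before and after $z$.
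From there on, its directions are therefore $z^\omega$.
But in all seven cases $zy$ is not a prefix of $z^\omega$, a contradiction.
\end{proof}

\begin{rem}
Some authors only ask for a strategy that wins from one designated vertex.
The lower bounds still hold over two-player arenas under that convention: merge all the sources into a single vertex of \Ptwo.
\qedEx
\end{rem}

\section{Sufficiency of the condition}\label{sec:suf}

\begin{prop}\label{prop:suf}
In every arena, \Pone{} has an optimal strategy for $W$ with $k+1$ states.
There is one with $k$ states if $\TS$ has no solution, or if the arena is finite and $\TS$ has no periodic solution.
\end{prop}

Section~\ref{sec:frames} treats graphs that have exactly one edge in each direction at every vertex.
Section~\ref{sec:plans} reduces arbitrary arenas to this case.

\subsection{Routings in frames}\label{sec:frames}

\paragraph{Frames.}
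A \emph{frame} is a non-empty set $Z$ of vertices together with, for each $v\in Z$ and $a\in\Sigma$, a vertex $v\cdot a\in Z$ and a color $\col(v,a)\in M_a$.
We extend $v\cdot a$ to words, read from left to right.
For $\Gamma\subseteq\Sigma^+$, a set $Y\subseteq Z$ is \emph{$\Gamma$-closed} if it is non-empty and $Y\cdot u\subseteq Y$ for all $u\in\Gamma$.
A set $X$ is \emph{$\Gamma$-reachable} from $v$ if $v\cdot w\in X$ for some $w\in\Gamma^*$.

\paragraph{Routings.}
A \emph{lane} is a triple $(v,a,b)\in Z\times\Sigma^2$, standing for the two steps $a,b$ from $v$.
Its \emph{successors} are the four lanes $(v\cdot a,b,c)$ with $c\in\Sigma$.
A \emph{routing} is a non-empty set of lanes in which each lane is assigned one of its successors, also in the set.
Following these assignments from a lane, and reading $\col(v,a)$ at each lane $(v,a,b)$, we obtain an infinite word.
The routing is \emph{good} if all these words belong to $R$.

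\begin{prop}\label{prop:frame}
If some frame has no good routing, then $\TS$ has a solution.
If the frame is finite, $\TS$ has a periodic solution.
\end{prop}

We need two elementary facts.
The first is classical (see~\cite{dBE51}).

\begin{lem}\label{lem:three}
For $u\in\Sigma^+$, the set $\{v\in Z\mid v\cdot u\ne v\}$ is a union of three sets $X$ such that $(X\cdot u)\cap X=\emptyset$.
\end{lem}
\begin{proof}
Join $v$ to $v\cdot u$ whenever they differ.
Each connected component of this undirected graph has at most one cycle, so the graph is $3$-colorable.
\end{proof}

\begin{lem}\label{lem:dense}
Let $Y_0$ be $\Gamma$-closed, and suppose that every $\Gamma$-closed subset of $Y_0$ meets $X_1\cup\dots\cup X_r$.
Then there are a $\Gamma$-closed set $Y\subseteq Y_0$ and an index $i$ such that $X_i$ is $\Gamma$-reachable from every vertex of $Y$.
\end{lem}
\begin{proof}
Choose a $\Gamma$-closed $Y\subseteq Y_0$ that meets as few of the sets as possible, and let $X_i$ be one that it meets.
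For $v\in Y$, the set $v\cdot\Gamma^*$ is a $\Gamma$-closed subset of $Y$.
By minimality, it meets $X_i$.
\end{proof}

We first use the test word $\ds\ds\ds\de$ to handle frames in which $\ds$-edges fail to be loops.

\begin{lem}\label{lem:loops}
If every $\Sigma$-closed set contains a vertex $v$ with $v\cdot\ds\ne v$, then there is a good routing.
\end{lem}
\begin{proof}
Let $\Gamma=\{\de,\dn,\dd,\ds\de,\ds\dn,\ds\dd\}$.
Let $X_1,X_2,X_3$ be given by Lemma~\ref{lem:three} for $u=\ds$.
A $\Gamma$-closed set on which $\ds$ acts as the identity would be $\Sigma$-closed.
Hence every $\Gamma$-closed set meets $X_1\cup X_2\cup X_3$.

By Zorn's lemma, take a maximal family of pairwise disjoint $\Gamma$-closed sets $Y$, each with an index $i_Y$ such that $X_{i_Y}$ is $\Gamma$-reachable from all of $Y$.
Put $X=\bigcup_Y (Y\cap X_{i_Y})$.
This set has two properties.
\begin{itemize}
\item \emph{It is $\Gamma$-reachable from every vertex.}
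Otherwise, the vertices from which it is not form a $\Gamma$-closed set disjoint from all members of the family.
Lemma~\ref{lem:dense} would then let us extend the family.
\item \emph{It is disjoint from $X\cdot\ds$.}
Suppose that $x\in Y\cap X_{i_Y}$ and $x\cdot\ds\in Y'\cap X_{i_{Y'}}$.
The vertex $x\cdot\ds\de$ lies in $Y$ because $\ds\de\in\Gamma$, and in $Y'$ because $\de\in\Gamma$.
So $Y=Y'$, which contradicts $(X_{i_Y}\cdot\ds)\cap X_{i_Y}=\emptyset$.
\end{itemize}

We now route all lanes.
Call $(x,\ds,\ds)$ a \emph{target} if $x\in X$.
Consider a lane $(v,a,b)$ with $ab\ne\ds\ds$, and choose $w\in\Gamma^*$ such that $v\cdot ab\,\de\, w\in X$.
The only occurrence of $\ds\ds$ in the word $ab\,\de\, w\,\ds\ds$ is at its end.
So a sequence of successors leads from $(v,a,b)$ to a target, without passing earlier through a lane with directions $\ds\ds$.
We assign to $(v,a,b)$ the next lane on a shortest such sequence.
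To a target $(x,\ds,\ds)$ we assign $(x\cdot\ds,\ds,\ds)$.
To any other lane $(v,\ds,\ds)$ we assign $(v\cdot\ds,\ds,\de)$.

Every lane eventually reaches a target $(x,\ds,\ds)$.
Since $x\cdot\ds\notin X$, the directions read from there begin with $\ds\ds\ds\de$.
The routing is therefore good.
\end{proof}

The other test words, together with mismatches, detect all remaining defects.

\begin{lem}\label{lem:grid}
Suppose that $v\cdot\ds=v$ for all $v\in Z$ and that there is no good routing.
Then $\TS$ has a solution, which can be chosen periodic if $Z$ is finite.
\end{lem}
\begin{proof}
Define $\tile(v)$ by $\col(v,\ds)=(\tile(v),\ds,\tile(v))$.
We consider nine sets of \emph{defects}, each tagged with a word $u$:
\begin{itemize}
\item for $u\in\{\de,\dn,\dd\}$, the set of vertices $v$ with $\col(v,u)\ne(\tile(v),u,\tile(v\cdot u))$;
\item for $u\in\{\dn\de\dd,\dd\de\dn\}$, the three sets given by Lemma~\ref{lem:three}.
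\end{itemize}

\emph{Step 1: some $\Sigma$-closed set contains no defect.}
Suppose not.
By Lemma~\ref{lem:dense}, there is a $\Sigma$-closed set $Y$ from all of whose vertices one of the nine sets is $\Sigma$-reachable.
Call this set $X$, and let $u$ be its tag.
For $v\in Y\cap X$, put $h(v)=u$.
For $v\in Y\setminus X$, let $h(v)$ be the first letter of a shortest word leading from $v$ to $X$; this letter is not $\ds$.
From each $v_0\in Y$, consider the walk with directions
\[
\ds\ds\,h(v_0)\,\ds\ds\,h(v_1)\,\ds\ds\,h(v_2)\cdots,\qquad\text{where } v_{i+1}=v_i\cdot h(v_i).
\]
On these walks, a lane $(v,a,b)$ determines the direction that follows $ab$:
\begin{itemize}
\item if $a=b=\ds$, it is the first letter of $h(v)$;
\item if $a=\ds$ and $b\ne\ds$, it is the second letter of $h(v)\ds$;
\item if $a\ne\ds$ and $b=\ds$, it is $\ds$;
\item if $a\ne\ds$ and $b\ne\ds$, it is the letter following the unique occurrence of $ab$ in $u\ds$.
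\end{itemize}
So the lanes visited by these walks form a routing, whose words are suffixes of the words of the walks.

Each walk has $v_i\in X$ for infinitely many $i$.
If $u$ is a letter, the steps $\ds\,u\,\ds$ from such a $v_i$ contain a mismatch.
Otherwise $v_{i+1}\notin X$, so $h(v_{i+1})$ is a single letter $a$, and the walk from $v_i$ begins with the test word $\ds\ds\,u\,\ds\ds\,a\,\ds$.
Thus the routing is good, a contradiction.

\emph{Step 2: such a set yields a solution.}
Let $Y$ be $\Sigma$-closed and without defects.
Both $\dn\de\dd$ and $\dd\de\dn$ act as the identity on $Y$.
For $v\in Y$, we get
\[
v\cdot\dn\de=(v\cdot\dn\de)\cdot\dd\de\dn=(v\cdot\dn\de\dd)\cdot\de\dn=v\cdot\de\dn.
\]
So $\de$ and $\dn$ commute on $Y$, and their composition is a bijection with inverse $\dd$.
Both are therefore bijections, and $\IZ^2$ acts on $Y$ with $\vec a$ acting as $a$ for each $a\in\Sigma$.

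Fix $v_0\in Y$ and put $\tau(p)=\tile(v_0\cdot p)$ for $p\in\IZ^2$.
Since $Y$ has no defect, $(\tau(p),a,\tau(p+\vec a))=\col(v_0\cdot p,a)$ is a move, so $\tau$ is a tiling.
It is periodic if $Y$ is finite.

Suppose that some infinite walk in $\tau$ has all its labels in $U$.
Then the frame has an infinite walk with all its colors in $U$.
Each lane that begins such a walk has a successor that begins one too.
These lanes thus carry a routing whose words lie in $U^\omega\subseteq R$, a contradiction.
Hence $\tau$ is a solution.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:frame}]
By Lemma~\ref{lem:loops}, the direction $\ds$ acts as the identity on some $\Sigma$-closed set.
This set is itself a frame without a good routing, and Lemma~\ref{lem:grid} applies to it.
\end{proof}

\subsection{Strategies in arbitrary arenas}\label{sec:plans}

\paragraph{Plans.}
Fix an arena.
As in~\cite{CO25a}, it is convenient to describe a strategy as a graph.
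A \emph{plan} has \emph{nodes}, each lying over a vertex, with at least one over every vertex.
A node over $v\in V_1$ \emph{plays} one edge leaving $v$, and a node over $v\in V_2$ plays all of them.
For each edge it plays, a node has a \emph{successor} over the target of that edge.
A node \emph{guarantees} $L$ if all the infinite paths of the plan that start from it produce words of $L$.

Suppose that there are at most $k$ nodes over each vertex, and that each vertex winning $W$ carries a node guaranteeing $W$.
Number the nodes over each vertex from $1$ to at most $k$, giving that node the number $1$.
Since updates may depend on the edge, this defines an optimal strategy with $k$ states.

We build a plan with four kinds of nodes.
Successors that we do not specify are arbitrary, and a vertex left without nodes receives an arbitrary one.
None of the guarantees below depends on these choices.
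An \emph{exit} is a vertex of \Pone{} that has an outgoing edge colored with a flag.

\paragraph{Flag nodes.}
Over an exit $v$, we put one node for each class $F_j$ that contains the color of an edge leaving $v$.
It plays such an edge, and so guarantees both $L_j$ and $R$.
Over a vertex of \Ptwo, we put a single flag node.
If that vertex wins $L_j$, all its edges have colors in $F_j$, so this node guarantees $L_j$.

If $v\in V_1$ wins $W$, it has an edge of some color $f_i$ to a vertex that wins $L_i$.
We let the flag node for the class of $f_i$ play this particular edge.
Its successor will be a node guaranteeing $L_i$.
If $v\in V_2$ wins $W$, all its edges are of this kind, and we choose the successors of its flag node in the same way.
It therefore remains to provide a node guaranteeing $L_{ab}$ over every vertex that wins $L_{ab}$.

\paragraph{Nodes for $R$.}
The point of the next lemma is that its bounds do not depend on the tile system.

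\begin{lem}\label{lem:R}
We can provide a node guaranteeing $R$ over every vertex that wins $R$, by adding no node over exits, at most $22$ over other vertices of \Pone, and at most $20$ over vertices of \Ptwo.
\end{lem}
\begin{proof}
We use an auxiliary game.
Its \emph{positions} are the triples $(v,\rho,t)$ with $(\rho,t)\in\Pi\times T$ or $(\rho,t)=(\varepsilon,\bot)$.
An edge from $v$ to $v'$ is \emph{final} at this position if its color is a flag, or if its color is a move $(t_1,a,t_2)$ such that $t\notin\{t_1,\bot\}$ or $\rho a$ ends with a test word.
A non-final edge leads to $(v',\rho',t_2)$, where $\rho'$ is the longest suffix of $\rho a$ in $\Pi$.
This position does not depend on $t$.

Player \Pone{} wins if a final edge is taken, or if eventually all colors lie in $U$.
This is a coB\"uchi game, and $v$ wins $R$ if and only if $(v,\varepsilon,\bot)$ is winning.
Let $\sigma$ be an optimal strategy that depends only on the position.
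We assign a node to each position $(v,\rho,t)$.
\begin{itemize}
\item If $v$ is an exit, we use one of its flag nodes, which plays a final edge.
\item If $v\in V_1$ is not an exit, fix an edge leaving $v$ and let $t_v$ be the source tile of its color.
All positions with $t\notin\{t_v,\bot\}$ share one node that plays this edge, which is final for them.
Each of the other $21$ positions over $v$ has its own node, which plays the edge chosen by $\sigma$.
\item If $v\in V_2$, the positions with the same $\rho$ share one node.
\end{itemize}
Along an edge that is non-final at one of its positions, the successor of a node is the node of the position reached.
This is well defined, since that position does not depend on $t$.
A path of the plan from the node of a position either takes a final edge or is consistent with $\sigma$ forever.
So if $v$ wins $R$, the node of $(v,\varepsilon,\bot)$ guarantees $R$.
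\end{proof}

\paragraph{Nodes for $P_b$.}
Call a pair $(v,b)\in V\times\Sigma$ \emph{full} if $v$ is an exit and wins both $P_c$ and $L_{bc}$ for every $c\in\Sigma$.
If $v$ wins $P_b$ and $(v,b)$ is \emph{not} full, we add a node $p(v,b)$.
It plays one edge, or all edges, with colors in $M_b$ to vertices that win $R$.
Its successors are given by Lemma~\ref{lem:R}.
This node guarantees $P_b$.

\paragraph{Nodes for $L_{ab}$.}
If $v$ wins $L_{ab}$, we add a node $\ell(v,a,b)$.
It plays one edge, or all edges, with colors in $M_a$ to vertices that win $P_b$.
We impose one rule on the choice of these edges:
\begin{quote}
$(\dagger)$ If $v\in V_1$ has an edge with color in $M_a$ to a vertex that wins all four languages $P_c$, then the four nodes $\ell(v,a,\cdot)$ all play the same such edge.
\end{quote}
Along an edge to $v'$, the successor of $\ell(v,a,b)$ is $p(v',b)$ if $(v',b)$ is not full.
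Otherwise it will be one of the four nodes $\ell(v',b,c)$, which we call its \emph{candidates}.
The choice among them is made in Lemma~\ref{lem:choice}.

\begin{lem}\label{lem:count}
There are at most $k$ nodes over each vertex.
\end{lem}
\begin{proof}
Over a vertex of \Ptwo, there are at most $1+20+4+16=41$ nodes.
Over a vertex of \Pone{} that is not an exit, there are at most $22+4+16=42$.

Let $v$ be an exit.
It carries at most $K$ flag nodes, and for each $a\in\Sigma$ some of the five nodes $p(v,a)$ and $\ell(v,a,\cdot)$.
If $v$ wins all the $P_c$, then at most four of these five exist, since $(v,a)$ is full when the four nodes $\ell(v,a,\cdot)$ exist.
If $v$ does not win some $P_a$, then by~\eqref{eq:incl} none of the five exists for this $a$, which leaves at most $15$ nodes for the other directions.
In both cases, the total is at most $K+16=k$.
\end{proof}

\begin{lem}\label{lem:choice}
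Suppose that every frame whose vertices form a subset of $V$ has a good routing.
Then candidates can be chosen so that every node $\ell(v,a,b)$ guarantees $L_{ab}$.
\end{lem}
\begin{proof}
Let $\Lambda$ be the set of nodes $\ell(v,a,b)$ such that $(v,a)$ is full.
All candidates belong to $\Lambda$.
By~\eqref{eq:incl}, it suffices to treat the nodes of $\Lambda$, as the other nodes may then choose any candidate.

A node $\ell(v,a,b)\in\Lambda$ plays a single edge, say to $v'$.
Call it \emph{terminal} if $(v',b)$ is not full.
Its successor is then $p(v',b)$, so it guarantees $L_{ab}$.
A \emph{partial choice} is a set $D\subseteq\Lambda$ containing all terminal nodes, with a candidate in $D$ chosen for each of its other nodes, such that every $\ell(v,a,b)\in D$ guarantees $L_{ab}$.
The terminal nodes form a partial choice, and so does the union of a chain of partial choices ordered by extension.
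By Zorn's lemma there is a maximal one, $D$.

Suppose that $\Lambda'=\Lambda\setminus D$ is non-empty.
If a node of $\Lambda'$ had a candidate in $D$, we could add it to $D$ by~\eqref{eq:incl}.
Hence:
\begin{quote}
$(\ddagger)$ If $\ell(v,a,b)\in\Lambda'$ plays an edge to $v'$, then $(v',b)$ is full and the four nodes $\ell(v',b,\cdot)$ belong to $\Lambda'$.
\end{quote}
In this situation $v'$ wins all the $P_c$.
By $(\dagger)$, the four nodes $\ell(v,a,\cdot)$ then play the same edge.
We denote its target by $v\cdot a$ and its color by $\col(v,a)$.

Let $Z$ be the set of vertices that carry sixteen nodes of $\Lambda'$.
If the four nodes $\ell(v,a,\cdot)$ belong to $\Lambda'$, then applying $(\ddagger)$ to each of them gives $v\cdot a\in Z$.
By $(\ddagger)$, some pair $(v,a)$ has this property, so $Z$ is non-empty.
All pairs in $Z\times\Sigma$ have it too, so $Z$ is a frame.

The lanes of this frame correspond to the nodes of $\Lambda'$ over $Z$, and successors of lanes correspond to candidates.
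Choose candidates according to a good routing.
The word produced from a routed node $\ell(v,a,b)$ starts in $M_aM_b$ and continues with the word of another lane of the routing, which lies in $R$.
So this node guarantees $L_{ab}$.
We can thus add all the routed nodes to $D$, contradicting its maximality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:suf}]
Suppose that $\TS$ has no solution, or that $V$ is finite and $\TS$ has no periodic solution.
By Proposition~\ref{prop:frame}, the hypothesis of Lemma~\ref{lem:choice} holds.
This completes the plan, and by Lemma~\ref{lem:count} it gives an optimal strategy with $k$ states.

Without any hypothesis on $\TS$, repeat the construction, but declare that no pair $(v,\ds)$ is full.
This adds at most the one node $p(v,\ds)$ over each exit $v$, so there are at most $k+1$ nodes over each vertex.
All the nodes $\ell(v,a,\ds)\in\Lambda$ are now terminal.
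By $(\ddagger)$, the set $\Lambda'$ is then empty, and no routing is needed.
\end{proof}

\section{Conclusion and future work}

Over fully colored arenas, the memory of $\omega$-regular objectives cannot be computed, and it may differ between finite and infinite arenas.
Both facts hold already for regular reachability objectives.
Undecidability relies on consecutive moves of the protagonist, and it disappears for objectives that are insensitive to stuttering.

Several questions remain.
Memory one is decidable in polynomial time~\cite{CO24}, and our result starts at $42$.
We do not know where the threshold lies, and the case of two states is of particular interest.
Our set of colors grows with the tile system, so the problem for a fixed set of colors is open.
Finally, Theorem~\ref{thm:decidable} gives no useful complexity bound.
A combinatorial formula for Muller conditions over fully colored arenas, comparable to that of~\cite{DJW97}, has yet to be found.

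\appendix

\section{Relation with recurring tilings}\label{app:recurring}

Harel~\cite{Har85} proved that the following problem is $\Sigma^1_1$-complete.
Given tiles $T_0$, relations $\Hor_0$ and $\Ver_0$, and a tile $t_0$, is there a tiling of $\IN^2$ in which $t_0$ occurs infinitely often in the first column?
We call such a tiling \emph{recurring}.

\begin{proof}[Proof of Lemma~\ref{lem:recurring}]
The new tiles are the triples $(\alpha,\beta,t)$ with $t\in T_0$ and \emph{signs} $\alpha,\beta\in\{-,0,+\}$.
Let $S=\{(-,-),(-,0),(0,+),(+,+)\}$.
The pair formed by $(\alpha,\beta,t)$ and $(\alpha',\beta',t')$ belongs
\begin{itemize}
\item to $\Hor$ if $(\alpha,\alpha')\in S$, $\beta=\beta'$, and $(t,t')\in\Hor_0$ unless $\alpha$ or $\beta$ is $-$;
\item to $\Ver$ if $\alpha=\alpha'$, $(\beta,\beta')\in S$, and $(t,t')\in\Ver_0$ unless $\alpha$ or $\beta$ is $-$.
\end{itemize}
The set $U$ consists of the moves $((\alpha,\beta,t),a,(\alpha,\beta,t'))$, which preserve both signs, such that one of the following holds:
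\begin{itemize}
\item $a=\de$ and $\alpha=-$;
\item $a=\dn$ and $\beta=-$;
\item $a=\dd$, and $\alpha=+$ or $\beta=+$;
\item $a=\dn$, $\alpha=0$, $\beta=+$, and $t\ne t_0$.
\end{itemize}

Consider a solution.
The sign $\alpha$ depends only on the column, and $\beta$ only on the row.
If no column has sign $0$, then $\alpha$ is constantly $-$ or constantly $+$.
In the first case, a walk with directions $\de^\omega$ stays in $U$.
In the second, a walk with directions $\dd^\omega$ eventually stays in $U$, because $\beta$ is eventually constant along it.
So some column has sign $0$, and symmetrically so does some row.
The quadrant that they bound carries a tiling by $T_0$.
This tiling is recurring, since otherwise a walk going north along its first column would eventually stay in $U$.

Conversely, extend a recurring tiling arbitrarily to $\IZ^2$, and give the cell $(x,y)$ the signs of $x$ and $y$.
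This is a tiling by the new tiles.
Consider a walk with all its labels in $U$.
It preserves both signs.
If $x>0$, it takes no $\de$-step, so it takes finitely many $\dd$-steps.
If $x=0$, it takes no $\dd$-step.
If $x<0$, it can take a $\dd$-step only when $y>0$; it then takes no $\dn$-step, so again it takes finitely many $\dd$-steps.
After its last $\dd$-step, the walk goes east only while $x<0$.
It goes north only while $y<0$, or along the column $x=0$ until it meets $t_0$.
The walk is therefore finite, and the tiling is a solution.
\end{proof}

\end{document}
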